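\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}

\allowdisplaybreaks

\begin{document}

\title{The Smallest Grids with Unavoidable Monochromatic Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A grid $[a_1]\times\cdots\times[a_d]$ is called {\it $c$-guaranteed} when each of its $c$-colorings is constant on some {\it box}, that is, on some product of $d$ two-element sets. How few points can such a grid have? Cooper, Fenner, and Purewal showed that the answer has order $c^{2^d-1}$, with upper and lower constants that differ by a factor of more than $2^{d^2/2}$. We find the exact leading constant in every dimension, and show that the extremal grids have a unique limiting shape. Both results come from a numerical test which decides, up to a factor of $1+o(1)$ in the number of colors, whether any given grid of volume at most $c^{2^d-\eps}$ is $c$-guaranteed.
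\end{abstract}

\section{Introduction}

Write $[t]=\{1,\ldots,t\}$. The {\it grid} with {\it sides} $a_1,\ldots,a_d$ is the set $[a_1,\ldots,a_d]=[a_1]\times\cdots\times[a_d]$. Its {\it volume} is its number of points, and it is {\it monotone} if $a_1\le\cdots\le a_d$. A {\it box} is a product of $d$ two-element sets, one in each coordinate. A grid is {\it $c$-colorable} if it can be colored with $c$ colors so that no box is monochromatic, and {\it $c$-guaranteed} otherwise. Permuting the sides affects neither property. Following Cooper, Fenner, and Purewal \cite{CFP}, we let $V(c,d)$ be one less than the smallest volume of a $c$-guaranteed $d$-dimensional grid. They proved that, for $c\ge2$,
\begin{equation}\label{eqn:old}
\frac{1}{e2^d}<\frac{V(c,d)}{c^{2^d-1}}<(d+2)^d\,2^{d(d-1)/2}.
\end{equation}
The lower bound comes from the Lov\'asz Local Lemma and the upper bound from repeated use of Cauchy--Schwarz.

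The points of a grid are the edges of a complete $d$-partite $d$-uniform hypergraph, and its boxes are the copies of $K_{2,\ldots,2}$. Our subject is therefore a Ramsey form of the Erd\H{o}s box problem, which asks for the size of the largest box-free subset of $[n]^d$. Erd\H{o}s \cite{E} gave the upper bound $O(n^{d-1/s})$ with $s=2^{d-1}$. Conlon, Pohoata, and Zakharov \cite{CPZ}, improving on Gunderson, R\"odl, and Sidorenko \cite{GRS}, gave the lower bound $\Omega(n^{d-1/s})$ with $s=\ceil{(2^d-1)/d}$. Menezes recently reached $s=4$ for $d=3$ in \cite{M3} and $s=5$ for $d=4$ in \cite{M4}. For few colors there are exact results: Fenner, Gasarch, Glover, and Purewal \cite{FGGP} classified the $c$-colorable two-dimensional grids for $c\le4$, and Alm and Miller \cite{AM} settled several cases with $c=2$ and $d=3$. As far as we know, however, (\ref{eqn:old}) has remained the best general estimate of $V(c,d)$.

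Here we replace (\ref{eqn:old}) with an asymptotic formula. Define
$$
\gamma_d=\prod_{k=1}^{d-1}\frac{\left(2^k-\frac12\right)^{2^{k+1}-1}}{\left(2^k-1\right)^{2^{k+1}-2}}.
$$
For a given $d$, put $\theta_j=2^{d-j}-\frac12$ for $1\le j<d$ and $\theta_d=1$, and let
$$
\xi_j=\theta_j\prod_{i<j}\left(1-\frac1{2\theta_i}\right)^{-2^{j-i}}\qquad(1\le j\le d).
$$

\begin{theorem}\label{thm:main}
For every fixed $d\ge1$, as $c\to\infty$,
$$
V(c,d)=(\gamma_d+o(1))\,c^{2^d-1}.
$$
Moreover, any monotone $c$-guaranteed grid of volume $(\gamma_d+o(1))c^{2^d-1}$ has sides $a_j=(\xi_j+o(1))c^{2^{j-1}}$ for all $j\in[d]$.
\end{theorem}

For example, $\gamma_2=27/8$, and the extremal sides are asymptotic to $\frac32c$ and $\frac94c^2$. In three dimensions $\gamma_3=7^7/(2^{10}3^3)\approx29.79$, with sides $\frac72c$, $\frac{49}{24}c^2$, and $\frac{2401}{576}c^4$, whereas (\ref{eqn:old}) places the constant between about $0.046$ and $1000$. The $k$th factor of $\gamma_d$ is $e2^k(1+O(2^{-k}))$, so $\gamma_d$ lies between two absolute constant multiples of $e^d2^{d(d-1)/2}$. Most of the improvement is thus in the lower bound, which requires a coloring for grids of every shape.

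The next section introduces a numerical condition, being {\it $c$-crowded}, which forces a monochromatic box. Section~\ref{sec:opt} minimizes the volume under this condition. We then give two methods of coloring: Section~\ref{sec:short} removes a short side at an asymptotically optimal rate of exchange in colors, and Section~\ref{sec:long} deals with grids that have no short side. In Section~\ref{sec:converse} these are combined to show that every monotone $c$-guaranteed grid of volume up to a constant times $(c/\log c)^{2^d}$ is $(1-o(1))c$-crowded, and Theorem~\ref{thm:main} follows. We are not able to remove this restriction on the volume; doing so would solve the box problem. Finally, Section~\ref{sec:twoD} gives the exact value of $V(c,2)$ for large $c$.

From now on $d$ is fixed, and constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the dimension but on nothing else. Logarithms are natural.

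\section{Crowded grids are $c$-guaranteed}\label{sec:crowded}

Let $g:[0,\infty)\to[0,\infty)$ be the function which equals $\binom m2$ at each integer $m$ and is linear between consecutive integers. It is convex and nondecreasing. For $\lambda>0$, put $\rho(\lambda)=2g(\lambda)/\lambda^2$, so that
\begin{equation}\label{eqn:rho}
\rho(\lambda)=\frac{m(2\lambda-1-m)}{\lambda^2}\qquad\text{for }m\le\lambda\le m+1.
\end{equation}
The derivative on this interval is $2m(m+1-\lambda)/\lambda^3\ge0$. Thus $\rho$ is continuous and nondecreasing, is positive exactly when $\lambda>1$, and satisfies $\rho(m)=1-1/m$ at positive integers. For real $a>x>0$, define
$$
\Phi(x,a)=\frac{x^2}{\rho(a/x)}=\frac{a^2}{2g(a/x)}.
$$
Then $\Phi(x,a)\ge x^2$, and $\Phi$ is increasing in $x$.

\begin{definition}
Let $x>0$ be real. The grid $[a_1,\ldots,a_d]$ is {\it $x$-crowded} if the recurrence
$$
x_0=x,\qquad x_j=\Phi(x_{j-1},a_j)
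$$
satisfies $a_j>x_{j-1}$ at each step $j=1,\ldots,d$.
\end{definition}

Since $\Phi$ is increasing in $x$, an $x$-crowded grid is $y$-crowded whenever $0<y\le x$.

\begin{theorem}\label{thm:crowded}
For all integers $c,d\ge1$, every $c$-crowded $d$-dimensional grid is $c$-guaranteed.
\end{theorem}

The proof is the counting argument of \cite[Section~3]{CFP}, except that we keep track of the fact that multiplicities are integers, as was done in two dimensions in \cite{FGGP}.

\begin{proof}
Let $x_0=c,x_1,\ldots,x_d$ be as in the definition, and let $M_j=\prod_{i\le j}\binom{a_i}2$. Each $M_j$ is positive, because $a_i>x_{i-1}\ge1$. We show by induction that every $c$-coloring of $[a_1,\ldots,a_j]$ has at least $cM_j/x_j$ monochromatic boxes. This holds for $j=0$, where the grid is a single point, regarded as one box.

Let $j\ge1$, and cut a colored $[a_1,\ldots,a_j]$ into $a_j$ layers according to the last coordinate. For a box $B$ of $[a_1,\ldots,a_{j-1}]$ and a color $s$, let $\mu(B,s)$ be the number of layers in which all of $B$ has color $s$. There are $cM_{j-1}$ pairs $(B,s)$, and the inductive hypothesis shows that the average of $\mu$ over them is at least $a_j/x_{j-1}$. By Jensen's inequality, the number of monochromatic boxes is
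$$
\sum_{B,s}g(\mu(B,s))\ge cM_{j-1}\,g(a_j/x_{j-1})=\frac{cM_{j-1}a_j^2}{2x_j}\ge\frac{cM_j}{x_j}.
$$
Taking $j=d$ proves the theorem.
\end{proof}

\section{The least volume of a crowded grid}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Every $x$-crowded $d$-dimensional grid has volume greater than $\gamma_dx^{2^d-1}$. On the other hand, for every integer $c\ge2$, the grid with sides $a_j=\lfloor\xi_jc^{2^{j-1}}\rfloor+1$ is $c$-crowded, and
$$
V(c,d)<\frac{c}{c-1}\,\gamma_d\,c^{2^d-1}.
$$
\end{theorem}

The minimization separates into one problem for each side, which the following lemma solves. For an integer $K\ge0$ and real $\lambda>1$, let $F_K(\lambda)=\lambda/\rho(\lambda)^K$.

\begin{lemma}\label{lem:one-variable}
For $K\ge1$, the minimum of $F_K$ is $(K+\frac12)^{2K+1}/K^{2K}$, attained at $\lambda=K+\frac12$. Any sequence along which $F_K$ tends to this minimum converges to $K+\frac12$.
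\end{lemma}

\begin{proof}
The AM--GM inequality gives $m(2\lambda-1-m)\le(\lambda-\frac12)^2$. By (\ref{eqn:rho}),
\begin{equation}\label{eqn:amgm}
\rho(\lambda)\le\left(1-\frac1{2\lambda}\right)^2,\quad\text{with equality when }\lambda-\tfrac12\in\Z.
\end{equation}
Hence $F_K(\lambda)\ge\lambda^{2K+1}/(\lambda-\frac12)^{2K}$, with equality at $K+\frac12$. The logarithmic derivative of this lower bound is $(\lambda-K-\frac12)/(\lambda(\lambda-\frac12))$. So the bound strictly decreases up to $K+\frac12$ and strictly increases afterward, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For an $x$-crowded grid, put $\lambda_j=a_j/x_{j-1}>1$. Solving the recurrence $x_j=x_{j-1}^2/\rho(\lambda_j)$ gives
\begin{equation}\label{eqn:sides}
a_j=\lambda_j\,x^{2^{j-1}}\prod_{i<j}\rho(\lambda_i)^{-2^{j-1-i}},
\end{equation}
and therefore
\begin{equation}\label{eqn:volume}
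\prod_{j=1}^da_j=x^{2^d-1}\prod_{j=1}^dF_{2^{d-j}-1}(\lambda_j).
\end{equation}
The last factor is $F_0(\lambda_d)=\lambda_d>1$. By Lemma~\ref{lem:one-variable}, the other factors are least when $\lambda_j=\theta_j$, and the product of their minima is $\gamma_d$. This proves the first statement.

Now let $y_0=c$, and $y_j=y_{j-1}^2/\rho(\theta_j)$ for $1\le j<d$. The same computation and (\ref{eqn:amgm}) show that $\theta_jy_{j-1}=\xi_jc^{2^{j-1}}$ and $\prod_j\xi_j=\gamma_d$. Run the recurrence for the stated grid from $x_0=c$. If $x_{j-1}\le y_{j-1}$, then $a_j/x_{j-1}>\theta_j\ge1$, and so $x_j\le y_j$ provided $j<d$. By induction the grid is $c$-crowded, and by Theorem~\ref{thm:crowded} its volume exceeds $V(c,d)$. Since every $\xi_j\ge1$, that volume is at most
$$
\gamma_dc^{2^d-1}\prod_{j=1}^d\left(1+c^{-2^{j-1}}\right)<\frac{c}{c-1}\,\gamma_dc^{2^d-1}.
$$
\end{proof}

\section{A short side can be traded for colors}\label{sec:short}

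In the definition of a crowded grid, a side of length $a$ turns $c$ into $\Phi(c,a)$. We now show that colorings achieve this rate asymptotically, as long as $a$ is not too large.

\begin{theorem}\label{thm:short}
Let $d\ge2$ and $0<\eps<1$, and let $c$ be sufficiently large in terms of $\eps$. Suppose that $[a_1,\ldots,a_d]$ is $c$-guaranteed and $a_1\le c^2/4$. Then $a_1>c$, and $[a_2,\ldots,a_d]$ is $b$-guaranteed for some integer $b\ge(1-\eps)\Phi(c,a_1)$.
\end{theorem}

We need two lemmas. The first is a counterpart, for colorings, of the product lemma for guaranteed grids in \cite[Section~4]{CFP}.

\begin{lemma}\label{lem:compose}
If $[a_1,b]$ is $c$-colorable and $[a_2,\ldots,a_d]$ is $b$-colorable, then $[a_1,\ldots,a_d]$ is $c$-colorable.
\end{lemma}

\begin{proof}
Let $f_1:[a_1,b]\to[c]$ and $f_2:[a_2,\ldots,a_d]\to[b]$ have no monochromatic boxes. Give the point $(u,v)\in[a_1]\times[a_2,\ldots,a_d]$ the color $f_1(u,f_2(v))$. Suppose that a box $\{u,u'\}\times B$ is monochromatic. The map $f_2$ takes at least two values $s\ne s'$ on $B$. But then $f_1$ is constant on $\{u,u'\}\times\{s,s'\}$, a contradiction.
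\end{proof}

The second lemma uses a packing theorem of Ferber, Lee, and Mousset \cite{FLM}. They prove it for bounded-degree graphs from any separable family, and we state only the case of bounded components.

\begin{theorem}[\cite{FLM}]\label{thm:FLM}
For every $\eta>0$ and $L\ge1$, the following holds for all sufficiently large $n$. Let $H_1,\ldots,H_r$ be graphs on $n$ vertices whose components have at most $L$ vertices each. If they have at most $(1-\eta)\binom n2$ edges in total, then $K_n$ contains pairwise edge-disjoint copies of $H_1,\ldots,H_r$.
\end{theorem}

\begin{lemma}\label{lem:plane}
Let $0<\eps<1$, and let $c$ be sufficiently large in terms of $\eps$. For every integer $a$ with $c<a\le c^2/4$, there is an integer $b\ge(1-\eps)\Phi(c,a)$ such that $[a,b]$ is $c$-colorable.
\end{lemma}

\begin{proof}
Let $L=\ceil{2/\eps}$.

\emph{Case 1:} $a\ge Lc$. Here $\Phi(c,a)\le c^2/(1-\eps/2)$, and the standard finite field coloring suffices. Let $p$ be the largest prime not exceeding $c$. By the prime number theorem $p=(1-o(1))c$, so $p^2\ge a$ and $p^2\ge(1-\eps)\Phi(c,a)$. Color $\F_p^2\times\F_p^2$ by
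$$
((u,v),(y,z))\mapsto uy+v+z.
$$
If this is constant on $\{(u,v),(u',v')\}\times\{(y,z),(y',z')\}$, then the alternating sum of the four values gives $(u-u')(y-y')=0$. But $u=u'$ forces $v=v'$, and $y=y'$ forces $z=z'$. So no box is monochromatic, and we may take $b=p^2$.

\emph{Case 2:} $a<Lc$. Let $H$ be the graph on $a$ vertices which consists of $c$ disjoint cliques, each of order $\floor{a/c}$ or $\ceil{a/c}$. It has exactly $c\,g(a/c)>0$ edges. By Theorem~\ref{thm:FLM}, the complete graph on $[a]$ contains
$$
r=\floor{\frac{(1-\eps/2)\binom a2}{c\,g(a/c)}}
$$
edge-disjoint copies $H_1,\ldots,H_r$ of $H$. Let $h_i:[a]\to\Z_c$ be a map whose fibers are the $c$ cliques of $H_i$. Using the cyclic shift of \cite{FGGP}, color $[a]\times([r]\times\Z_c)$ by
$$
(u,(i,s))\mapsto h_i(u)+s.
$$
Suppose that $u\ne u'$ and that this is constant on $\{u,u'\}\times\{(i,s),(i',s')\}$. Then $uu'$ is an edge of both $H_i$ and $H_{i'}$, so $i=i'$, and then $s=s'$. Thus $[a,cr]$ is $c$-colorable. Since $a>c$ and $\Phi(c,a)\ge c^2$, for large $c$ we have
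$$
cr\ge\left(1-\frac\eps2\right)\left(1-\frac1a\right)\Phi(c,a)-c\ge(1-\eps)\Phi(c,a).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $a_1\le c$, then coloring each point by its first coordinate leaves no monochromatic box. So $a_1>c$. Take $b$ from Lemma~\ref{lem:plane} with $a=a_1$. By Lemma~\ref{lem:compose}, $[a_2,\ldots,a_d]$ cannot be $b$-colorable.
\end{proof}

\section{Small grids with long sides are $c$-colorable}\label{sec:long}

When Theorem~\ref{thm:short} does not apply to any side, we can color grids of volume far above $V(c,d)$.

\begin{theorem}\label{thm:long}
For every $d\ge1$ there is a $\delta_d\in(0,1]$ such that the following holds for all sufficiently large $c$. Every $d$-dimensional grid whose sides all exceed $c^2/4$, and whose volume is at most $\delta_d(c/\log c)^{2^d}$, is $c$-colorable.
\end{theorem}

The color classes will come from the next lemma. Given integers $n_i$ and a set $J$ of indices, write $n(J)=\sum_{i\in J}n_i$.

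\begin{lemma}\label{lem:dense}
Let $k\ge3$, and let $n_1,\ldots,n_k$ be positive integers such that
$$
n([k])\le2^k-1\qquad\text{and}\qquad n(J)\ge2^{|J|}\quad\text{for }\emptyset\ne J\subsetneq[k].
$$
For every sufficiently large prime $q$, the product $X=\prod_{i=1}^k\F_q^{n_i+1}$ has a box-free subset of size at least $\beta|X|/q$, where $\beta>0$ depends only on $k$.
\end{lemma}

We use the random multilinear method of Conlon, Pohoata, and Zakharov \cite{CPZ}: take the zero set of a random function, and delete the points which lie in boxes. Their key observation is that only the directions of the sides of a box need to be counted. When $n([k])<2^k-1$, a first moment bound then finishes the proof, as in their paper. We also need the case of equality, where the expected number of bad directions at a point is slightly more than $1$. There we use the second and third moments to show that a positive proportion of the points survive.

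\begin{proof}
Put $W_i=\F_q^{n_i+1}$ and $N=2^k-1$. Choose $T:X\to\F_q$ uniformly from the functions which are affine in each of the $k$ vector variables separately. Call $x\in X$ {\it good} if $T(x)=0$ and $x$ lies in no box on which $T$ vanishes. The good points form a box-free set, so it is enough to show that each $x$ is good with probability at least $\beta/q$.

Fix $x$. There is a unique expansion
$$
T(x+h)=T(x)+\sum_{\emptyset\ne S\subseteq[k]}T_S(h_S),\qquad h_S=\bigotimes_{i\in S}h_i,
$$
where $T_S$ is a linear functional on $\bigotimes_{i\in S}W_i$. Every choice of the value $T(x)$ and the functionals $T_S$ arises from exactly one $T$, so they are independent and uniformly distributed. By induction on $|S|$, the function $T$ vanishes on the box $\prod_i\{x_i,x_i+h_i\}$ if and only if $T(x)=0$ and
\begin{equation}\label{eqn:system}
T_S(h_S)=0\qquad\text{for all }\emptyset\ne S\subseteq[k].
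\end{equation}
These $N$ equations are unaffected by rescaling the nonzero vectors $h_i$. We therefore regard $h$ as a point of $Y=\prod_i\mathbb P(W_i)$, a product of projective spaces of dimensions $n_i$. Let $Z$ be the number of solutions of (\ref{eqn:system}) in $Y$. Then $x$ is good with probability $\bP(Z=0)/q$, and we must show that $\bP(Z=0)=\Omega(1)$.

Given some points of $Y$, the probability that all of them are solutions is $\prod_Sq^{-r_S}$, where $r_S$ is the dimension of the span of their tensors $h_S$. In particular,
$$
\bE Z=|Y|q^{-N}=(1+O(1/q))\,q^{n([k])-N}.
$$
If $n([k])<N$, we are done by Markov's inequality. So assume that $n([k])=N$. Then $\bE Z=1+O(1/q)$, while $\bE[Z(Z-1)]\ge|Y|(|Y|-1)q^{-2N}\ge1$. It follows that
\begin{equation}\label{eqn:second}
\bE[(Z-1)^2]\ge1-O(1/q).
\end{equation}

We claim that $\bE[Z^3]=O(1)$. For $J\subseteq[k]$, let $w(J)=2^{|J|}-1-n(J)$. Then $w(\emptyset)=w([k])=0$, and $w(J)\le-1$ for all other $J$. Sort the triples $(h,h',h'')\in Y^3$ into $O(1)$ classes according to the sets
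\begin{align*}
I&=\{i:h_i=h'_i\},\\
A&=\{i:h''_i\in\{h_i,h'_i\}\},\\
C&=\{i:h_i,h'_i,h''_i\text{ are distinct and collinear}\}.
\end{align*}
Note that $C$ is disjoint from both $I$ and $A$, and put $D=A\cup C$. Call a nonempty set $S$ {\it dependent} if $h''_S$ lies in the span of $h_S$ and $h'_S$. We need two facts.

\begin{enumerate}
\item[(i)] {\it Every dependent $S$ is contained in $D$.} If $i\in S\setminus D$, then some functional on $W_i$ kills $h_i$ and $h'_i$ but not $h''_i$. Applied to the $i$th tensor factor, it kills $h_S$ and $h'_S$ but not $h''_S$.

\item[(ii)] {\it If $S$ is dependent and $i\in S\cap C$, then $U=S\setminus\{i\}$ is contained in $I$.} Choose representative vectors with $h''_i=h_i+h'_i$. For some scalars $\alpha,\alpha'$,
$$
h_i\otimes h''_U+h'_i\otimes h''_U=\alpha\,h_i\otimes h_U+\alpha'\,h'_i\otimes h'_U.
$$
As $h_i$ and $h'_i$ are linearly independent, $\alpha h_U=h''_U=\alpha'h'_U$. So the nonzero pure tensors $h_U$ and $h'_U$ are proportional, and hence so are their corresponding factors.
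\end{enumerate}

In a given class there are $O(q^{2N-n(I)})$ choices of $(h,h')$, and then $O(q^{N-n(D)+|C|})$ choices of $h''$. Both $h$ and $h'$ are solutions with probability $q^{-2N+2^{|I|}-1}$. Given this, by (i), $h''$ is a solution with probability at most $q^{-N+2^{|D|}-1-u}$, where $u$ is the least number, over the triples in the class, of nonempty subsets of $D$ that are not dependent. The contribution of the class to $\bE[Z^3]$ is therefore
$$
O\left(q^{\,w(I)+w(D)+|C|-u}\right).
$$
We check that the exponent is at most $0$. This is clear if $C=\emptyset$, so suppose $C\ne\emptyset$. By (ii), no subset of $C$ with two or more elements is dependent. Hence
$$
|C|-u\le2|C|+1-2^{|C|}\le1,
$$
which suffices unless $w(I)=w(D)=0$. In that case $I=\emptyset$ and $D=[k]$, because $C$ is nonempty. Fix $i\in C$. By (ii), no set properly containing $\{i\}$ is dependent, so $u\ge2^{k-1}-1\ge k\ge|C|$. This proves the claim.

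Now $\bE|Z-1|^3\le\bE[Z^3]+1=O(1)$. By Cauchy--Schwarz and (\ref{eqn:second}),
$$
\bE|Z-1|\ge\frac{\left(\bE[(Z-1)^2]\right)^2}{\bE|Z-1|^3}=\Omega(1).
$$
Since $Z$ is a nonnegative integer, we also have
$$
\bE|Z-1|=\bE[Z-1]+2\bP(Z=0)=2\bP(Z=0)+O(1/q).
$$
Thus $\bP(Z=0)=\Omega(1)$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
First let $X$ be as in Lemma~\ref{lem:dense}, with $k\le d$. Every translate of a box-free subset of the additive group $X$ is box-free. If we take $m$ independent uniformly random translates of the set given by the lemma, the expected number of uncovered points is at most $|X|e^{-\beta m/q}$. Since $|X|\le q^{2^d+d}$, there is a constant $\kappa=\kappa(d)\ge1$ such that $X$ is covered by at most $\kappa q\log q$ box-free sets. Coloring each point by the first set that contains it leaves no monochromatic box.

Let $\delta_d=(2\kappa)^{-2^d}$, and let $[a_1,\ldots,a_d]$ satisfy the hypotheses. By Bertrand's postulate there is a prime $q$ with
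$$
\frac{c}{2\kappa\log c}<q\le\frac{c}{\kappa\log c}.
$$
Then $\kappa q\log q\le c$, and the volume is less than $q^{2^d}$. Define $n_i$ by $q^{n_i}\le a_i<q^{n_i+1}$. We have $n([d])\le2^d-1$, and every $n_i\ge2$ because $a_i>c^2/4\ge q^2$.

Choose a minimal nonempty $J\subseteq[d]$ with $n(J)\le2^{|J|}-1$. As $n(J)\ge2|J|$, we must have $|J|\ge3$, so the numbers $n_i$ for $i\in J$ satisfy the hypotheses of Lemma~\ref{lem:dense}. The grid $\prod_{i\in J}[a_i]$ embeds in the corresponding $X$, and is therefore $c$-colorable. Color each point of $[a_1,\ldots,a_d]$ by the color of its projection to this grid. Boxes project onto boxes, so none is monochromatic.
\end{proof}

\section{Small $c$-guaranteed grids are nearly crowded}\label{sec:converse}

We can now prove an asymptotic converse to Theorem~\ref{thm:crowded}.

\begin{theorem}\label{thm:converse}
Fix $d\ge1$ and $0<\eps<1$, and let $c$ be sufficiently large. Every monotone $c$-guaranteed $d$-dimensional grid of volume at most $\delta_d(c/\log c)^{2^d}$ is $(1-\eps)c$-crowded.
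\end{theorem}

\begin{proof}
We use induction on $d$. If $[a_1]$ is $c$-guaranteed, then $a_1>c$, which settles $d=1$. Let $d\ge2$, and let $R=[a_1,\ldots,a_d]$ satisfy the hypotheses. By Theorem~\ref{thm:long}, its shortest side has $a_1\le c^2/4$. By Theorem~\ref{thm:short}, $a_1>c$ and $R'=[a_2,\ldots,a_d]$ is $b$-guaranteed for some integer
$$
b\ge(1-\eps)\Phi(c,a_1)\ge(1-\eps)c^2.
$$
The volume of $R'$ is at most $c^{2^d-1}$, which is less than $\delta_{d-1}(b/\log b)^{2^{d-1}}$ when $c$ is large. So $R'$ is $(1-\eps)b$-crowded by the inductive hypothesis. Since $\rho$ is nondecreasing,
$$
\Phi((1-\eps)c,a_1)\le(1-\eps)^2\Phi(c,a_1)\le(1-\eps)b.
$$
Hence $R'$ is $\Phi((1-\eps)c,a_1)$-crowded. Together with $a_1>(1-\eps)c$, this says that $R$ is $(1-\eps)c$-crowded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound on $V(c,d)$ is part of Theorem~\ref{thm:opt}. For each $c$, let $R=[a_1,\ldots,a_d]$ be a monotone $c$-guaranteed grid of volume at most $(\gamma_d+o(1))c^{2^d-1}$; one of volume $V(c,d)+1$ is an example. Theorem~\ref{thm:converse} applies for each fixed $\eps$ once $c$ is large, so $R$ is $x$-crowded for some $x=(1-o(1))c$. By Theorem~\ref{thm:opt}, its volume is at least $(\gamma_d-o(1))c^{2^d-1}$. This proves the formula for $V(c,d)$.

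It also shows that the product of the $d$ factors $F_{2^{d-j}-1}(\lambda_j)$ in (\ref{eqn:volume}) tends to $\gamma_d$, which is the product of their infima. So each factor tends to its own infimum. By Lemma~\ref{lem:one-variable} for $j<d$, and directly for $j=d$, we get $\lambda_j\to\theta_j$. Now (\ref{eqn:sides}), (\ref{eqn:amgm}), and the continuity of $\rho$ give $a_j=(\xi_j+o(1))c^{2^{j-1}}$.
\end{proof}

We do not know whether Theorem~\ref{thm:converse} needs a hypothesis on the volume. An $x$-crowded grid has $a_d>x^{2^{d-1}}$. Without the hypothesis, then, $[n]^d$ would be $c$-colorable for some $n=(1-o(1))c^{2^{d-1}}$, and the largest color class would show that Erd\H{o}s's bound is tight. Even raising the exponent $2^d$ to $2^d+\eta$, for a small fixed $\eta>0$, would make the cube of side $\lfloor c^{(2^d+\eta)/d}\rfloor$ $c$-colorable for $d\ge3$. For $d=8,16,32,\ldots$ this would improve the exponent of \cite{CPZ}, which is the best we know of in those dimensions.

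\section{Two dimensions}\label{sec:twoD}

When $d=2$, we can remove the error term from Theorem~\ref{thm:main}. The ``only if'' half of the next proposition is the counting bound of \cite{FGGP}.

\begin{proposition}\label{prop:exact}
If $c<a\le2c-2$, then $[a,b]$ is $c$-colorable if and only if $b\le\frac{c}{a-c}\binom a2$.
\end{proposition}

\begin{proof}
Let $t=a-c$ and $M=\binom a2$. Each of the $b$ columns of a $c$-colored $[a,b]$ contains at least $t$ monochromatic pairs. There is no monochromatic box exactly when no pair of rows is monochromatic in the same color in two different columns. So $bt\le cM$ is necessary.

For the converse we use a theorem of Brualdi, Kiernan, Meyer, and Schroeder \cite{BKMS}: for $a\ge4$, the edges of $K_a$ have a cyclic ordering in which any $\floor{a/2}-1$ consecutive edges form a matching. Our hypothesis gives $a\ge4$, $t\le\floor{a/2}-1$, and $t<c$. Write the ordering as $(e_p)$, with subscripts modulo $M$. Let $\ell=\operatorname{lcm}(M,c)$ and $r=\gcd(M,c)$, and for $0\le p<cM=r\ell$ put
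$$
s_p=\left(p+\floor{p/\ell}\right)\bmod c.
$$
The pairs $(e_p,s_p)$ are distinct. Indeed, such a pair determines $p$ modulo $M$, hence $\floor{p/\ell}$ modulo $r$, hence $\floor{p/\ell}$ itself. It then determines $p$ modulo $c$, so modulo $\ell$, and so it determines $p$. Also, any $t$ consecutive values of $s_p$ are distinct, since $p+\floor{p/\ell}$ increases strictly, and by at most $t<c$ in total, over such a run.

Cut the sequence into $\floor{cM/t}$ runs of length $t$, discarding the remainder. Each run colors one column, as follows. Both ends of each edge $e_p$ in the run receive the color $s_p$. The other $a-2t=c-t$ rows receive the $c-t$ unused colors, one each. The monochromatic pairs of this column are exactly the edges of its run, so there is no monochromatic box.
\end{proof}

\begin{corollary}
For all sufficiently large $c$,
$$
V(c,2)+1=\min_{c<a\le2c-2}\;a\left(\floor{\frac{c}{a-c}\binom a2}+1\right).
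$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a $c$-guaranteed grid of least volume has shorter side $(\frac32+o(1))c$. This lies in the range of Proposition~\ref{prop:exact}.
\end{proof}

\end{document}
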